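\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\II}{\mathbb I}
\newcommand{\WW}{\mathbb W}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}

\title{Interval Selection in the Streaming Model\\ with Nearly Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\II$ be a set of intervals with endpoints in $\{1,\dots,n\}$, and let $\alpha(\II)$ be the largest number of pairwise disjoint intervals in it. Cabello and P\'erez-Lantero showed that one pass over $\II$ and $O(\eps^{-5}\log^7 n)$ bits suffice to compute, with probability at least $2/3$, a value between $\frac12(1-\eps)\alpha(\II)$ and $\alpha(\II)$. They also showed that the constant $\frac12$ cannot be improved with $o(n)$ bits.

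We obtain the same guarantee with $\eps^{-2}\log n$ bits, up to a factor polynomial in $\log\log n$ and $\log(1/\eps)$. We also prove that $\Omega(\eps^{-2}+\eps^{-1}\log n)$ bits are necessary when $\eps$ lies between $n^{-1/6}$ and a small constant. Thus the exponents of $1/\eps$ and of $\log n$ in our algorithm are both optimal, and the ratio $\frac12$ itself cannot be reached with polylogarithmic space.
\end{abstract}

\section{Introduction}

A data stream algorithm reads its input once, in an order that it does not control, and can remember only a small part of it. We study a basic geometric problem in this model. Call a set of intervals \DEF{independent} if no two of them meet, and write $\alpha(\II)$ for the size of a largest independent subset of $\II$. Finding such a subset is the \DEF{interval selection problem}.

Reporting a good solution requires $\Omega(\alpha(\II))$ space, but estimating its size requires much less. We ask how much. The endpoints lie in $[n]=\{1,\dots,n\}$, and the stream may repeat an interval. An algorithm is \DEF{$\eps$-accurate} if, for every stream, its output $\hat\alpha$ satisfies
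\[
 \Pr\Bigl[\tfrac12(1-\eps)\,\alpha(\II)\le\hat\alpha\le\alpha(\II)\Bigr]\ \ge\ \tfrac23 .
\]
If all intervals are single points, then $\alpha(\II)$ is the number of distinct elements in the stream. That number can be estimated within a factor $1\pm\eps$ using $O(\eps^{-2}+\log n)$ bits~\cite{KNW}, and it is natural to ask how close to this one can get for intervals.

\paragraph{Previous works.}
Emek, Halld\'orsson and Ros\'en~\cite{EHR} compute a $2$-approximate solution storing $O(\alpha(\II))$ intervals, and prove that sublinear space allows no better ratio. The work closest to ours is that of Cabello and P\'erez-Lantero~\cite{CP}. They give an $\eps$-accurate algorithm with $O(\eps^{-5}\log^6 n)$ memory cells, that is, $O(\eps^{-5}\log^7 n)$ bits. They also prove that replacing $\frac12(1-\eps)$ by a constant above $\frac12$ requires $\Omega(n)$ bits.

Later work treats weights and deletions~\cite{BCW,DDK}, sliding windows~\cite{AK}, unit intervals in random order~\cite{ADHKN}, and other geometric objects~\cite{BKO,CY,CDK}. To our knowledge, the space bound of~\cite{CP} for intervals of arbitrary lengths has not been improved, and no lower bound was known for the dependence of $\eps$-accurate algorithms on $\eps$.

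\paragraph{Our contributions.}
All space bounds are in bits and include the random bits that the algorithm stores.
\begin{itemize}
\item[(a)] We give an $\eps$-accurate algorithm that uses
\[
 O\Bigl(\eps^{-2}\log n\cdot(\log\log n)^3\log^2(\eps^{-1}\log\log n)\Bigr)
\]
bits. For fixed $\eps$, this is the space taken by $(\log\log n)^{O(1)}$ intervals. See Sections~\ref{sec:windows} and~\ref{sec:size}.
\item[(b)] We show that an $\eps$-accurate algorithm needs $\Omega(\eps^{-2}+\eps^{-1}\log n)$ bits for $n^{-1/6}\le\eps\le\eps_0$, where $\eps_0>0$ is a constant. So no bound $O(\eps^{-a}\log^b n)$ with $a<2$ or $b<1$ is possible. Taking $\eps=(\log n)^{-1/2}$ shows that the bound $O(\eps^{-2}+\log n)$ for distinct elements is not possible either. See Section~\ref{sec:lower}.
\item[(c)] As a consequence, the ratio exactly $\frac12$ requires $\Omega(n^{1/3})$ bits.
\end{itemize}

The bounds in (a) and (b) agree up to a factor $(\log\log n)^{O(1)}$ when $\eps\le\eps_0$ is fixed, and up to a factor $(\log(1/\eps))^{O(1)}$ when $\eps=n^{-c}$ with $0<c\le 1/6$. We do not determine the joint dependence on the two parameters. Apart from lower-order factors, a gap of $\min\{1/\eps,\log n\}$ remains. We also do not know whether the factors $\log\log n$ can be removed.

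From~\cite{CP} we take the plan of sampling nodes of a segment tree at the moment they first matter. We organize the depths of the tree in a second binary hierarchy, in the spirit of van Emde Boas~\cite{vEB}, so that most sampled nodes need only a few bits. The estimator combines shifting~\cite{HM} with a telescoping sum as in multilevel Monte Carlo~\cite{Giles}. Its sampling rate is halved on overflow, as is usual for distinct elements~\cite{BJKST,GT}.

\section{Preliminaries}

Logarithms are binary. We assume $0<\eps<1/2$ and $n\ge16$. In Sections~\ref{sec:windows} and~\ref{sec:size} the stream is nonempty and $\alpha$ stands for $\alpha(\II)$ at its end. As in~\cite{CP}, `intervals' come from the input, `segments' are nodes of a fixed tree, and `windows' are built by the algorithm.

\subsection{Segments and brackets}

We replace the interval $[x,y]$ by the set of integers $\{2x-2,\dots,2y-1\}$. This preserves intersections. Every interval now has at least two elements and lies in $\{0,\dots,2^\ell-1\}$, where $\ell=\lceil\log n\rceil+1$. A \DEF{word} has $\ell$ bits. We set $\lambda=\lfloor\log\ell\rfloor+1$.

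The \DEF{segments} form a complete binary tree. The root is $\{0,\dots,2^\ell-1\}$ and has depth $0$, and the children of a segment are its two halves. An interval contains the two middle elements of the smallest segment that contains it.

Each segment $v$ has a left \DEF{bracket} at position $\min v-\frac12$ and a right bracket at position $\max v+\frac12$. We order all brackets as a left-to-right depth-first traversal meets them. Positions are nondecreasing in this order.

\subsection{Sampling}

A random polynomial of degree less than $g$ over the field with $2^m$ elements gives a $g$-wise independent hash function on $m$-bit strings, and is stored in $gm$ bits. We use the following standard tail bound.

\begin{lemma}\label{le:tail}
Let $X$ be a sum of $g$-wise independent random variables $X_i\in[0,Z]$, with $\EE X\le\mu$. Then $\Pr[X>2(\mu+gZ)]\le2^{-g}$.
\end{lemma}
\begin{proof}
Let $k<g$ and multiply a term $X_{i_1}\cdots X_{i_k}$ of $X^k$ by $X$. The summands whose index is among $i_1,\dots,i_k$ add up to at most $kZ$, and each other summand is independent of the term. Hence $\EE X^{k+1}\le(\mu+kZ)\,\EE X^k$, and so $\EE X^g\le(\mu+gZ)^g$. Apply Markov's inequality to $X^g$.
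\end{proof}

\section{Large independent set from few windows}\label{sec:windows}

In this section we describe a deterministic process that turns the stream into $O(\lambda\alpha)$ windows and loses at most a factor $2$ in the optimum. The algorithm of Section~\ref{sec:size} will run only small random pieces of this process.

\subsection{Paths and awake segments}

A segment is \DEF{occupied} once it contains an interval that has arrived. Two siblings never become occupied at the same time. Join each occupied segment to the child that became occupied first, if there is one. This partitions the occupied segments into \DEF{paths}. The top segment of a path is its \DEF{head} and the bottom one is its \DEF{tip}. A path changes only by growing at its tip.

The siblings of the non-head segments of a path are its \DEF{side segments}. Together with the tip, they partition the head. An occupied side segment is the head of another path, and every head other than the root is a side segment of exactly one path.

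The \DEF{rank} $d(b)$ of an integer $b\ge1$ is the largest power of two dividing it. The \DEF{span} of $b$ is $[b-d(b),b+d(b)]$. Integers of rank $d$ are $2d$ apart, and the depths of occupied segments have at most $\lambda$ different ranks. Every integer other than $b$ in the interior of the span of $b$ has smaller rank, and its span lies inside that of $b$. Each positive endpoint of the span of $b$ has larger rank, and its span contains that of $b$. In particular:
\begin{equation}\label{eq:span}
 \text{if $b$ has the largest rank among $a+1,\dots,a'-1$, then its span contains $[a,a']$.}
\end{equation}

Let $w$ be an occupied segment of depth $b$. If $w$ is a head, its rank is infinite, $w\up=w$, and $w\dn$ does not exist. Otherwise $w$ has the rank and span of $b$, and we define two segments on its path:
\begin{itemize}
\item $w\up$ is the segment of depth $b-d(b)$, or the head if the head is deeper than that;
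\item $w\dn$ is the segment of depth $b+d(b)$, which exists once the path has grown that far.
\end{itemize}
When $w\dn$ exists, the \DEF{ring} of $w$ is the set $w\up\setminus w\dn$. It is a union of side segments.

After each arrival, every occupied segment $w$ has one of three statuses:
\begin{itemize}
\item \DEF{open}, if $w$ is not a head and $w\dn$ does not exist;
\item \DEF{asleep}, if $w\dn$ exists and no interval so far is contained in the ring of $w$;
\item \DEF{fixed}, in all other cases. In particular, heads are fixed.
\end{itemize}
A status can only move down this list. Open and fixed segments are called \DEF{awake}.

\begin{lemma}\label{le:count}
At every moment the following hold.
\begin{itemize}
\item[\textup{(i)}] There are at most $\alpha$ paths and at most $\ell\alpha$ occupied segments.
\item[\textup{(ii)}] Each path has at most $\lambda$ open segments, and at most $4\lambda\alpha$ segments are awake.
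\item[\textup{(iii)}] If $w$ is awake, so are $w\up$ and, if it exists, $w\dn$. If $w$ is asleep, so are all segments of its path strictly between $w\up$ and $w\dn$.
\end{itemize}
\end{lemma}
\begin{proof}
The tips are pairwise disjoint and each contains an interval. This gives (i).

For (ii), fix a finite rank $d$. If the tip of a path has depth $e$, an open segment of rank $d$ on it has depth in $(e-d,e]$, so there is at most one. Now consider the fixed segments of rank $d$. On one path their rings are disjoint. If such a ring includes an occupied side segment, charge it to that segment, which is a head. Each head is charged at most once, so there are at most $\alpha$ such rings.

The remaining rings are pairwise disjoint, even on different paths. Indeed, two heads are either disjoint, or one lies in an occupied side segment of the path of the other. Each of these rings contains an interval, so there are at most $\alpha$ of them. Adding the heads, at most $\alpha+3\lambda\alpha$ segments are awake.

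For (iii), let $x,y$ be non-heads on one path, with the span of $y$ inside that of $x$. If $x\dn$ exists, then $y\dn$ exists and the ring of $y$ lies in the ring of $x$. So if $x$ is asleep, then $y$ is asleep. Both statements follow.
\end{proof}

\subsection{Windows}

The brackets of awake segments are called \DEF{markers}. Consider a marker at position $c$ and the intervals that have arrived since its segment last became awake, including the interval that made it awake. If some of them lie to the right of $c$, let $r$ be the smallest of their right endpoints. The marker then has the \DEF{window} $\{c+\frac12,\dots,r\}$. Symmetrically, the largest left endpoint of those lying to the left of $c$ gives a second window, which ends at $c-\frac12$. Each window contains an input interval. Let $\WW$ be the set of windows of the markers at the end of the stream.

The \DEF{hull} of two intervals is the smallest set of consecutive integers that contains both.

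\begin{lemma}\label{le:hull}
The hull of any two disjoint intervals $I,J\in\II$ contains a window of $\WW$.
\end{lemma}
\begin{proof}
Call a segment \emph{steady} if it is awake from the moment it becomes occupied until the end of the stream. All heads and all final tips are steady. If a steady segment contains an interval, then the window going inward from its left marker ends no later than that interval does. The symmetric statement holds for its right marker.

Suppose that a steady segment $x$ contains exactly one of the two intervals, say $I$, and by symmetry that $J$ is to the right of $I$. Then $\max J>\max x$, so the inward window of the right marker of $x$ lies in the hull. We may therefore assume that $I$ and $J$ have the same smallest steady segment $u$. It is not a final tip, since otherwise both intervals would contain its middle elements. Let $u'$ be the next steady segment on the path of $u$, and let $a<a'$ be the depths of $u$ and $u'$. Neither interval is contained in $u'$ or in a side segment below $u$.

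We claim that no interval contained in $u\setminus u'$ arrives before $u'$ is occupied. If $a'=a+1$, this holds because $u'$ became occupied before its sibling. Otherwise, let $w$ be the segment of largest rank strictly between $u$ and $u'$. By~\eqref{eq:span}, $w\up\supseteq u$, and $w\dn\subseteq u'$ whenever $w\dn$ exists. An interval violating the claim would lie in the ring of $w$ from the moment that ring exists. Then $w$ would be steady, contrary to the choice of $u'$.

If both $I$ and $J$ meet $u'$, they stick out of it on opposite sides. Their hull then contains $u'$, which contains a window.

In the remaining cases we find a marker whose position is interior to one of the two intervals, and whose segment is awake from the arrival of the other interval onward. Its window in the direction of the other interval lies in the hull.

If exactly one of them, say $I$, meets $u'$, then a marker of $u'$ is interior to $I$. By the claim, $J$ arrives after $u'$ is occupied, so this marker serves.

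Finally, suppose that both lie in $u\setminus u'$, and let $I$ be the first to arrive. The smallest segment containing $I$ is on the path. Let $s$ be its depth, and let $e$ be the largest depth of a segment of the path that meets $I$. Then $a\le s<e<a'$. Let $w$ be the segment of largest rank among those of depths $s+1,\dots,e$ on the path. The interval $I$ meets $w$ and is not contained in it, so a bracket of $w$ is interior to $I$. By~\eqref{eq:span}, $I$ is contained in $w\up$ and misses $w\dn$, if that exists. By the claim, $w$ is occupied when $I$ arrives. So $w$ is awake from then on.
\end{proof}

\begin{theorem}\label{thm:windows}
There are at most $8\lambda\alpha$ markers, and $\alpha/2<\alpha(\WW)\le\alpha$.
\end{theorem}
\begin{proof}
The number of markers is bounded by Lemma~\ref{le:count}(ii). Since every window contains an interval, $\alpha(\WW)\le\alpha$. Let $J_1,\dots,J_\alpha$ be an optimal solution, from left to right. The left marker of the root has a window that ends no later than $J_1$. Add one window from the hull of each pair $(J_2,J_3),(J_4,J_5),\dots$. If $\alpha$ is even, also add the window of the right marker of the root, which starts no earlier than $J_\alpha$. These $\lfloor\alpha/2\rfloor+1$ windows are pairwise disjoint.
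\end{proof}

\section{Size of largest independent set in small space}\label{sec:size}

In this section we estimate $\alpha(\WW)$. We first write it, up to a small error, as a sum of bounded terms that each depend on a few consecutive markers. We then show how to sample these terms from the stream. Set
\[
 K=\lceil\log(16\lambda/\eps)\rceil .
\]

\subsection{Runs and their contributions}

The \DEF{domain} of an occupied segment $w$ is a set of brackets. If $w$ is a head, it consists of the brackets of $w$ and of all its descendants. Otherwise it consists of the brackets of the proper descendants of $w\up$, leaving out $w\dn$ and its descendants when $w\dn$ exists.

Let $m_1,\dots,m_N$ be the markers at the end of the stream, in order. A \DEF{run} is a nonempty set of consecutive markers. An awake segment $w$ \DEF{owns} a run if the run lies in the domain of $w$ and includes a marker of $w$.

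\begin{lemma}\label{le:owner}
Every run has exactly one owner.
\end{lemma}
\begin{proof}
Let $A$ be a run, and let $h$ be the smallest head whose domain contains $A$. Then $A$ includes a marker of a segment on the path of $h$. Otherwise, by minimality, it would include markers from two different side segments of that path. The sibling of the larger of these two has a bracket between them. This sibling is on the path, and it is awake because its ring, if it exists, includes an occupied side segment. So its bracket belongs to $A$, a contradiction.

Among the segments of this path with a marker in $A$, let $w$ have the largest rank. If $w=h$, it owns $A$. Otherwise $w\up$ and, if it exists, $w\dn$ have larger rank, and they are awake by Lemma~\ref{le:count}(iii). Their brackets are thus markers outside $A$, and they confine $A$ to the domain of $w$.

If an awake segment $w'\ne w$ has a marker in the domain of $w$, then either it is on the path of $w$ and has smaller rank, or it lies in a side segment of that path. This relation is antisymmetric, so the owner is unique.
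\end{proof}

For a run $A$, consider the windows of its markers that lie between the first and the last position of $A$. Let $F(A)$ be the size of a largest independent set of such windows, and let $F(\emptyset)=0$. If the run $A'$ immediately follows the run $A$, then
\begin{equation}\label{eq:cut}
 0\le F(A\cup A')-F(A)-F(A')\le2 .
\end{equation}
The first inequality holds because the windows available for $A$ are disjoint from those available for $A'$. For the second, take a window of a marker of $A$ that is available for $A\cup A'$ but not for $A$. It contains the first integer after the last position of $A$, so an independent set has at most one such window. The symmetric statement holds for $A'$.

For integers $j\ge0$ and $a$, let $A_{j,a}=\{m_i: 1\le i\le N,\ a<i\le a+2^j\}$. For $1\le j\le K$ and an awake segment $w$, define
\[
 \Delta_{j,a}=F(A_{j,a})-F(A_{j-1,a})-F(A_{j-1,a+2^{j-1}}),
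 \qquad
 q_j(w)=2^{-j}\sum_{a:\ w\text{ owns }A_{j,a}}\Delta_{j,a}.
\]
Let $Q=\sum_{j=1}^K\sum_w q_j(w)$.

\begin{lemma}\label{le:sum}
We have $0\le q_j(w)\le4$, $\ \sum_w q_j(w)\le16\lambda\alpha\,2^{-j}$, and $(\frac12-\eps)\alpha\le Q\le\alpha$.
\end{lemma}
\begin{proof}
By~\eqref{eq:cut}, $0\le\Delta_{j,a}\le2$. At most $2\cdot2^j$ values of $a$ give a run with a marker of $w$, which proves the first claim. If one half of $A_{j,a}$ is empty, then $\Delta_{j,a}=0$. This leaves $N-1$ values of $a$, and $N\le8\lambda\alpha$ gives the second claim.

Let $S_j=2^{-j}\sum_aF(A_{j,a})$. Then $S_0=0$, and Lemma~\ref{le:owner} gives $S_j-S_{j-1}=\sum_wq_j(w)$. Hence $Q=S_K$. Each residue of $a$ modulo $2^K$ partitions the markers into runs, and these partitions make $(N-1)/2^K$ cuts on average. The run of all markers has value $\alpha(\WW)$. Therefore~\eqref{eq:cut} yields
\[
 \alpha(\WW)-2N/2^K\le S_K\le\alpha(\WW).
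\]
Since $2N/2^K\le\eps\alpha$, Theorem~\ref{thm:windows} completes the proof.
\end{proof}

\subsection{Algorithms in the streaming model}

To compute $q_j(w)$ we must start working when $w\up$ becomes occupied, possibly before $w$ is known. We therefore name the computation by $w\up$ and the depth of $w$.

A \DEF{task} is a pair $(u,b)$, where $u$ is a segment of depth $a$, $b<\ell$, and either $b=a$ or $b-d(b)\le a<b$. Each segment has at most $\lambda+1$ tasks. The task \DEF{starts} when $u$ becomes occupied, provided that $u$ is a head or $a=b-d(b)$. Its \DEF{target} is then the segment of depth $b$ on the path of $u$, once that exists. Every occupied segment $w$ is the target of exactly one task, and this task has $u=w\up$.

A started task is \DEF{dormant} if its target is asleep, and \DEF{active} otherwise. Each path has at most one started task per rank whose target does not yet exist. By Lemma~\ref{le:count}, at most $5\lambda\alpha$ tasks are active at any moment.

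\begin{lemma}\label{le:tracker}
For each task $(u,b)$ and each $1\le j\le K$ there is a deterministic algorithm, called a \DEF{tracker}, that reads the stream from the start of the task. It returns $q_j(w)$ if the target $w$ exists and is awake at the end, and $0$ otherwise. While the task is active, it uses $O(2^j\lambda)$ words. While the task is dormant, it keeps only $O(d(b))$ bits in addition to $u,b,j$, and ignores all intervals not contained in $u$.
\end{lemma}
\begin{proof}
\emph{Summaries.}
The summary of a path records its head and its tip. For the head and each open segment $x$, it also records the smallest right endpoint $R(x)$ and the largest left endpoint $L(x)$ of the intervals contained in $x$. This takes $O(\lambda)$ words.

A summary can be updated from the new interval alone. The path grows exactly when that interval lies in a child of the tip. The new tip is then the smallest segment containing the interval, and the new segments contain no other interval. The summary also gives the status of a segment $x$ at the moment $x\dn$ appears. Indeed, $x\up$ is the head, or is new, or was open until this arrival, and $x$ is fixed exactly when $R(x\up)<\min x\dn$ or $L(x\up)>\max x\dn$.

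Let $\pi$ be the part of the path of $u$ from $u$ downward, cut off at depth $b+d(b)$ unless $b$ is the depth of $u$. We summarize $\pi$ as a path with head $u$. This does not affect the status of the segments strictly between $u$ and the cutoff, because their spans lie inside that of $b$.

\emph{The zone.}
Let $D$ be the domain of the target, and call the target the \emph{focus}. While there is no target, let $D$ consist of the brackets of the proper descendants of $u$, and let the focus be the tip of $\pi$. From each bracket of the focus, scan the brackets in both directions. Stop a scan when it would leave $D$, or when it has passed $2^j$ markers of fixed segments. The \emph{zone} is the set of brackets of $D$ that are reached, including the starting points.

The zone only shrinks over time. Indeed, $D$ only shrinks and fixed segments stay fixed. When the focus moves, it moves to a descendant of a tip. Everything inside that tip was in the zone, and a new scan can leave it only through one of its brackets, from which an old scan went at least as far.

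\emph{The state.}
The tracker stores the markers in the zone with their statuses and windows. It also stores the summaries of $\pi$ and of every other path whose head has a marker in the zone. Heads are fixed, so there are $O(2^j)$ such paths.

Let $x$ be an occupied descendant of $u$ outside $\pi$, and suppose that $x$ or one of its children has a bracket in the zone. The head of the path of $x$ lies in a side segment of $\pi$, so it does not contain the focus. A scan can reach that bracket only through a marker of this head. Hence the path of $x$ is stored. In particular, all open segments with a marker in the zone are on stored paths, and the state takes $O(2^j\lambda)$ words.

When an interval $I$ arrives, the markers in the zone can change in three ways.
\begin{itemize}
\item A stored path grows. Its summary gives the new segments and all statuses changed by the growth.
\item The interval lies in an unoccupied side segment with a bracket in the zone. This is a side segment of a stored path, and we know that it was unoccupied because it had no marker. We create the summary of the new path, which gives the statuses on it. A new path whose head has no bracket in the zone has no bracket there at all.
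\item An asleep segment becomes fixed. The asleep segments with a bracket in the zone are those on stored paths whose bracket is not stored as a marker. We test whether $I$ lies in their rings.
\end{itemize}
We create and delete markers accordingly, update all windows with $I$, and discard whatever has left the zone. A marker in the current zone has been in the zone throughout its awake period, so its windows are correct.

If the target is asleep, then by Lemma~\ref{le:count}(iii) there is no marker in $D$ and no open segment above the cutoff. Also, $\pi$ cannot grow any more, so $R(u)$ and $L(u)$ are no longer needed. The state is determined by $u$ and by the position of the last segment of $\pi$ inside $u$, which takes at most $2d(b)$ bits. Only an interval contained in $u$ can change it.

\emph{The output.}
Suppose that the target $w$ is awake at the end. Every run of at most $2^j$ markers owned by $w$ lies in the zone. A run $A_{j,a}$ with fewer than $2^j$ markers includes a marker of the root and is owned by the root, whose tracker knows where the sequence of markers ends. Thus the tracker can list the runs in the definition of $q_j(w)$, and it evaluates $F$ on them greedily.
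\end{proof}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$ there is an $\eps$-accurate data stream algorithm for intervals with endpoints in $[n]$ that uses
\[
 O\Bigl(\eps^{-2}\log n\cdot(\log\log n)^3\log^2(\eps^{-1}\log\log n)\Bigr)
\]
bits.
\end{theorem}
\begin{proof}
If $\eps<1/n$, we store the whole set $\II$ in $n^2$ bits. So assume $\eps\ge1/n$. Let $\phi=\log(\ell/\eps)$, and note that $\phi=O(\lambda K)$. We use an integer $g=O(\phi)$ and a budget $B=O(\eps^{-2}\lambda^3K^2\ell)$, both fixed below and independent of $\alpha$.

\emph{The algorithm.}
We sample triples $\tau=(u,b,j)$, where $(u,b)$ is a task and $1\le j\le K$. A triple is encoded in $O(\ell)$ bits. Let $h$ be a $(g+1)$-wise independent hash function from triples to strings of $K+\ell$ bits. Let $f$ be a pairwise independent hash function, chosen independently of $h$, from triples to \emph{keys} of $O(\phi)$ bits.

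The algorithm goes through stages $k=0,1,\dots,K+\ell$. Stage $k$ has \emph{rate} $p=2^{K-k}$. In this stage $\tau$ is sampled if the first $\max\{0,k+j-K\}$ bits of $h(\tau)$ are zero. This has probability $p_j=\min\{1,p2^{-j}\}$, and a triple sampled in some stage is sampled in all earlier ones.

Call a triple \emph{eligible} if $u$ is the root or has an occupied parent. We keep an entry for every sampled eligible triple. It holds the key $f(\tau)$, the last stage in which $\tau$ is sampled, and two bits telling whether $u$ and its sibling are occupied. If the task has started, it also holds the state of the tracker. The triple itself is stored only while the task is active.

When an interval $I$ arrives, we enumerate the sampled triples in which $u$ is the root or a child of a segment containing $I$. We look each of them up by its key, creating the entry if it is missing. The two bits tell us whether $u$ has just become occupied and whether it is a head, and hence whether to start the tracker. Every dormant tracker with $I\subseteq u$ is reached in this enumeration, which supplies it with $\tau$. We pass $I$ to these trackers and to all active ones.

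Give an eligible triple the \emph{weight} $c\phi$, plus $c\,d(b)$ if its task is dormant, plus $c2^j\lambda\ell$ if it is active. Other triples have weight $0$. By Lemma~\ref{le:tracker}, for a large enough constant $c$ the weight bounds the size of the entry. Every weight is at most some $Z=O(2^K\lambda\ell)=O(\eps^{-1}\lambda^2\ell)$.

Entries are updated one at a time. Whenever their total weight exceeds $2B$, we pass to the next stage and delete the entries that are no longer sampled. If the stages run out, the algorithm fails. The space used, including the hash functions, is $O(B+Z+g\ell)=O(B)$. At the end we compute $\hat Q$, the sum of the outputs of the trackers, each divided by its probability $p_j$ in the final stage.

\emph{Keys.}
Consider an ideal execution that uses the triples themselves as keys but keeps the same weights. It does not depend on $f$. In each stage it handles $O(B)$ triples, so it handles $(\ell/\eps)^{O(1)}$ triples in all. With probability at least $11/12$, the function $f$ is injective on them, and the real execution agrees with the ideal one. We analyze the ideal execution from now on.

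\emph{The final stage.}
Let $P=2^{11}\lambda K/(\eps^2\alpha)$. Let $k^*$ be the last stage with rate at least $P$, or $k^*=0$ if there is none. The rate $p$ of stage $k^*$ is less than $2P$.

Fix a moment between arrivals. For each $j$ there are $O(\lambda\ell\alpha)$ eligible triples, by Lemma~\ref{le:count}(i), and at most $5\lambda\alpha$ active ones. The ranks of the non-head segments of one path add up to at most $\lambda\ell$, so the values $d(b)$ of all dormant tasks add up to at most $\lambda\ell\alpha$. The expected total weight of the triples sampled in stage $k^*$ is therefore at most
\[
 \sum_{j=1}^K p2^{-j}\cdot O\bigl(\lambda\ell\alpha\phi+2^j\lambda^2\ell\alpha\bigr)
 =O(p\alpha\lambda^2K\ell)=O(\eps^{-2}\lambda^3K^2\ell).
\]
Call this last bound $\mu$, and set $B=Z+2(\mu+gZ)$. Since $gZ=O(\eps^{-1}\lambda^3K\ell)$, the budget has the stated order.

If this total weight ever exceeds $B$, it does so at a moment when the weight of some sampled triple changes. The weight of a triple changes at most four times, at moments determined by the stream. Condition on that triple being sampled. The others remain $g$-wise independent, so by Lemma~\ref{le:tail} their total weight at such a moment exceeds $B-Z$ with probability at most $2^{-g}$. The expected number of sampled triples that ever become eligible is $O(p\lambda\ell\alpha)=(\ell/\eps)^{O(1)}$. A union bound over the triples and their four moments shows that, for a suitable $g=O(\phi)$, the total weight stays at most $B$ between all arrivals with probability at least $11/12$.

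During an update each entry has either its old or its new weight, so the total then stays at most $2B$. Hence, with probability at least $11/12$, the algorithm never goes past stage $k^*$.

\emph{Accuracy.}
For each stage $k$, let $\hat Q_k$ be the sum of $q_j(w)/p_j$ over the awake segments $w$ and the indices $j$ whose triple is sampled in that stage. If the algorithm ends in stage $k$, then $\hat Q=\hat Q_k$. We have $\hat Q_0=Q$ and $\EE\hat Q_k=Q$. Pairwise independence and Lemma~\ref{le:sum} give, for a stage of rate $p$,
\[
 \operatorname{Var}\hat Q_k\le\sum_{j=1}^K\frac{2^j}{p}\sum_wq_j(w)^2\le\frac{64\lambda K\alpha}{p}.
\]
The rates of the stages $1\le k\le k^*$ are distinct powers of two, all at least $P$. By Chebyshev's inequality, the probability that $|\hat Q_k-Q|>\eps\alpha$ for one of them is at most $128\lambda K/(P\eps^2\alpha)=1/16$.

Altogether, with probability more than $2/3$ we have $(\frac12-2\eps)\alpha\le\hat Q\le(1+\eps)\alpha$. We return $\hat Q/(1+\eps)$, which then lies between $(\frac12-3\eps)\alpha$ and $\alpha$. Running the algorithm with $\eps/6$ in place of $\eps$ proves the theorem.
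\end{proof}

\section{Lower bounds}\label{sec:lower}

The lower bounds for distinct elements do not apply directly, since an $\eps$-accurate algorithm may err by a factor $2$. We first use up this slack. We add intervals whose effect is either nothing or almost a doubling of the optimum, in such a way that the algorithm cannot tell which. The construction adapts the stacks of shifted intervals of~\cite{EHR,CP}. We return to the original coordinates, and the bounds hold even if random bits are free.

We use two communication problems, both with public randomness.
\begin{itemize}
\item In \textsc{Augmented Index}~\cite{MNSW}, Alice has a uniform $x\in\{0,1\}^M$, and Bob has an independent uniform $i\in[M]$ together with $x_1,\dots,x_{i-1}$. If a message of $s$ bits from Alice lets Bob find $x_i$ with probability $\frac12+\gamma$, then $s\ge(1-H(\frac12+\gamma))M$, where $H$ is the binary entropy. This follows from the chain rule and Fano's inequality.
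\item In \textsc{Gap-Hamming}, Alice has $X\subseteq[m]$ and Bob has $Y\subseteq[m]$. They must distinguish $|X\triangle Y|\le m/2-\sqrt m$ from $|X\triangle Y|\ge m/2+\sqrt m$ with probability $2/3$. Chakrabarti and Regev~\cite{CR} showed that this takes $\Omega(m)$ bits, with any number of rounds.
\end{itemize}

Fix positive integers $k,M,U$, and let $L=(M+1)U$. Let $\II_1,\dots,\II_k$ be sets of intervals with endpoints in $[U]$. Let $G\subseteq[k-1]$ be such that $\II_t$ and $\II_{t+1}$ are nonempty for every $t\in G$, and put $\beta=\sum_t\alpha(\II_t)$. For $S\subseteq[M]$ and $i\in[M]$, the stream $\sigma(S,i)$ has two parts. The first consists of the \DEF{links}
\[
 [\,tL+(j+1)U+1,\ (t+1)L+jU\,],\qquad t\in G,\ j\in S,
\]
and the second consists of the sets $\II_t$, each translated by $tL+iU$. Order and repetitions within the parts are arbitrary, as long as the first part does not depend on $i$ and the second does not depend on $S$. All endpoints lie in $[(k+1)L]$.

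\begin{lemma}\label{le:links}
There is a constant $c_0>0$ with the following property. Suppose that an algorithm is $\eps$-accurate with success probability $0.99$ and uses at most $c_0M$ bits. Then, for uniformly random $S$ and $i$, its output on $\sigma(S,i)$ satisfies
\[
 \Pr\Bigl[\tfrac12(1-\eps)(\beta+|G|)\le\hat\alpha\le\beta\Bigr]\ge0.97 .
\]
\end{lemma}
\begin{proof}
The translate of $\II_t$ lies in the \emph{slot} $[tL+iU+1,\,tL+(i+1)U]$. The link with indices $t,j$ contains slot $t$ if $j<i$, contains slot $t+1$ if $j>i$, and lies strictly between the two slots if $j=i$. A link with $j\ne i$ thus contains another input interval and can be ignored. Hence the optimum is $\beta+|G|$ if $i\in S$, and $\beta$ otherwise.

The distributions of $\hat\alpha$ conditioned on $i\in S$ and on $i\notin S$ have total variation distance at most $0.01$. Otherwise Alice could run the first part and send the memory to Bob, who would run the second part and decide whether $i\in S$ with probability more than $0.505$. For small $c_0$ this contradicts the bound for \textsc{Augmented Index}.

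The lower inequality holds with probability at least $0.99$ under one conditioning, and the upper inequality under the other. So both hold with probability at least $0.97$ under either conditioning.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ such that, for all large $n$ and all $\eps$ with $n^{-1/6}\le\eps\le\eps_0$, every $\eps$-accurate algorithm for intervals with endpoints in $[n]$ uses $\Omega(\eps^{-2}+\eps^{-1}\log n)$ bits. In particular, obtaining $\frac12\alpha(\II)\le\hat\alpha\le\alpha(\II)$ with probability $2/3$ requires $\Omega(n^{1/3})$ bits.
\end{theorem}
\begin{proof}
By taking the median of a constant number of copies, we may assume that the algorithm succeeds with probability $0.99$. Let $s$ be its space. We give two reductions, in which $S$ and $i$ are drawn from the public randomness. In each, $M$ has the order of the desired bound, so we may assume $s\le c_0M$ and apply Lemma~\ref{le:links}.

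\emph{The bound $\Omega(\eps^{-1}\log n)$.}
Let $m=\lfloor1/(6\eps)\rfloor$ and $r=\lfloor\frac12\log n\rfloor$. Take $U=2^r$, $k=2m$, $M=mr$ and $G=[k-1]$. Then $(k+1)L=O(n^{5/6}\log n)$, which is at most $n$ for large $n$. Identify $[U]$ with $\{0,1\}^r$ in lexicographic order.

Alice splits an input of \textsc{Augmented Index} of length $mr$ into $m$ strings of $r$ bits. She places the $t$-th string, as a single point, in both $\II_{2t-1}$ and $\II_{2t}$. Suppose that Bob wants a bit of the $t$-th string. He knows the preceding bits of that string, and he adds to the same two sets the interval of all strings that begin with those bits followed by $1$.

If the wanted bit is $1$, then $\beta=2m$. If it is $0$, then $\beta=2m+2$ and
\[
 \tfrac12(1-\eps)(\beta+|G|)=\tfrac12(1-\eps)(4m+1)>2m .
\]
Alice feeds the links and her points to the algorithm and sends its memory. Bob feeds his intervals and answers $1$ exactly when $\hat\alpha\le2m$. He is right with probability at least $0.97$, so $s=\Omega(mr)$.

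\emph{The bound $\Omega(\eps^{-2})$.}
We follow the reduction for distinct elements of Indyk and Woodruff~\cite{IW}, replacing each element by a chain of linked slots. Let $m=\lfloor1/(25\eps^2)\rfloor$ and $r=\lceil1/\eps\rceil$. Take $U=1$, $k=mr$ and $M=m$, so that $(k+1)L=O(n^{5/6})$. Divide $[k]$ into $m$ groups of $r$ consecutive indices.

Let $X,Y\subseteq[m]$ be an input of \textsc{Gap-Hamming}. For each group whose number is in $X\cup Y$, every set $\II_t$ of the group consists of a single point, and $G$ contains all indices of the group but the last. The other sets are empty. The stream consists of the links for $X$, the links for $Y$, the points for $X$ and the points for $Y$, in this order. The players can run it by passing the memory three times.

We have $\beta=r|X\cup Y|$ and $|G|=(r-1)|X\cup Y|$. By Lemma~\ref{le:links}, with probability at least $0.97$,
\[
 (1-2\eps)\,|X\cup Y|\le\hat\alpha/r\le|X\cup Y| .
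\]
Alice also sends $|X|$. Bob then knows $|X\triangle Y|=2|X\cup Y|-|X|-|Y|$ within an error of $4\eps m<\sqrt m$, which solves \textsc{Gap-Hamming}. Hence $3s+O(\log m)=\Omega(m)$, and $s=\Omega(\eps^{-2})$ when $\eps_0$ is small enough.

The last statement is the case $\eps=n^{-1/6}$.
\end{proof}

\end{document}
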